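\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LZ}{\mathcal{L}_{\mathbb{Z}^d}}

\title{A short proof of the stress criterion\\ for generic periodic global rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dewar, Schulze, Tanigawa and Theran characterized the globally rigid generic periodic frameworks in $\R^d$ by the rank of a stress matrix. We give a short, self-contained proof of their theorem, for both flexible and fixed lattices. We apply derivations of the field $\R$ to the length and equilibrium equations. When no stress has the required rank, a second realization is then found by the intermediate value theorem on a circle. No semi-algebraic geometry, dual varieties, stratified spaces or degree theory are needed. The same argument proves the theorem of Gortler, Healy and Thurston for finite frameworks.
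\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

A bar-joint framework is globally rigid if it can be recovered from its edge lengths, up to an isometry of the ambient space. For generic finite frameworks, this property is decided by linear algebra. Connelly \cite{Con} showed that an equilibrium stress matrix of the largest possible rank guarantees global rigidity, and Gortler, Healy and Thurston \cite{GHT} proved the converse.

Crystals lead to the same question for infinite periodic frameworks. We work in the model of Borcea and Streinu \cite{BS}, where only periodic realizations are compared and the lattice may be either fixed or free to change. Combinatorial conditions for global rigidity with a fixed lattice were found by Kaszanitzky, Schulze and Tanigawa \cite{KST}. Dewar, Schulze, Tanigawa and Theran \cite{DSTT} then introduced periodic stress matrices and extended the stress criterion to both lattice models.

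The criterion is easy to state, but its proof draws on a good deal of theory. In \cite{DSTT}, sufficiency rests on the Tarski--Seidenberg theorem and the semi-algebraic Sard theorem. Necessity is adapted from \cite{GHT}, which is the only earlier approach we know of. It selects a generic point of a conormal bundle, invokes the linearity of generic contact loci, stratifies a singular quotient space, and computes the mod-two degree of a proper map on that space.

\subsection{Our contributions}

We give a new proof of the main theorem of \cite{DSTT}. The terminology is recalled in Section~\ref{sec:frameworks}.

\begin{theorem}[{\cite[Theorem 1.1]{DSTT}}]\label{thm:flex}
A generic $\Z^d$-framework $(G,p,L)$ is globally rigid if and only if it is infinitesimally rigid and $\dim\ker\LZ(G,\omega)=d+1$ for one of its equilibrium stresses $\omega$.
\end{theorem}

The fixed-lattice version, and the fact that both kinds of global rigidity are generic properties, take only a few more lines.

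\begin{theorem}[{\cite[Theorem 1.2]{DSTT}}]\label{thm:fixed}
A generic $\Z^d$-framework $(G,p,L)$ is fixed-lattice globally rigid if and only if $\dim\ker\mathcal L(G,\omega)=1$ for one of its fixed-lattice equilibrium stresses $\omega$.
\end{theorem}

\begin{corollary}[{\cite[Theorems 1.3 and 1.4]{DSTT}}]\label{cor:generic}
If one generic realization of a $\Z^d$-gain graph is globally rigid, then so are all the others. The same holds for fixed-lattice global rigidity.
\end{corollary}

Two observations shorten the proof. The first is that every first-order deformation of a generic framework together with a generic stress is induced by a derivation of $\R$ (Lemma~\ref{lem:key}). A derivation acts on all real numbers, so it deforms every other realization at the same time. This replaces all of the algebraic geometry.

The second concerns the realizations in equilibrium under that stress. Among them, the framework behaves like a minimally rigid one, because an independent set of squared lengths determines the rest linearly. We let two of these vary with constant sum and hold the others fixed. If the stress matrix has too large a kernel, the result is a mechanism that moves around a circle and must pass through a second realization. This replaces the stratified spaces and the degree theory.

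Several ideas are borrowed. The outline of the sufficiency proof is Connelly's \cite{Con}. From \cite{GHT} we take the idea of searching in the kernel of a generic stress, the linearity statement in Lemma~\ref{lem:kernel}(i), and the dimension count that excludes degenerate realizations. Our proof of linearity is a form of the classical calculation behind projective biduality \cite[Chapter 1]{GKZ}, and the matroid that this linear space defines on the edges was studied by Garamv\"olgyi \cite{Gar}. Moving around a circle is Hendrickson's method for proving that redundant rigidity is necessary \cite{Hen}; see \cite{KST,CKST} for periodic and symmetric versions. Derivations are a classical way to linearize algebraic dependence, as in \cite{Ing}. The use of loops to lock the lattice comes from \cite{DSTT}. None of the results of these works is assumed below. We quote only four textbook facts, one on derivations and three on manifolds, and state them where they are used.

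\subsection{Structure of the paper}

Section~\ref{sec:frameworks} gives the definitions and puts them in matrix form. Section~\ref{sec:stresses} applies derivations to equilibrium stresses. The ``if'' parts of Theorems~\ref{thm:flex} and~\ref{thm:fixed} are proved in Section~\ref{sec:suff}. The ``only if'' parts and Corollary~\ref{cor:generic} are proved in Section~\ref{sec:nec}.

\section{Periodic frameworks}\label{sec:frameworks}

\subsection{Basic definitions}

Our definitions are those of \cite{DSTT}. Let $d\ge1$. A \emph{$\Z^d$-gain graph} $G=(V,E)$ has a finite non-empty vertex set and finitely many edges $e=(u,v,\gamma)\in V\times V\times\Z^d$. The triples $(u,v,\gamma)$ and $(v,u,-\gamma)$ describe the same edge, and we fix one of them. An edge with $u=v$ is a \emph{loop}, and must have $\gamma\neq0$.

A \emph{$\Z^d$-framework} $(G,p,L)$ consists of $G$ and a \emph{realization}, that is, a map $p:V\to\R^d$ and a possibly singular \emph{lattice} $L\in\R^{d\times d}$. It encodes the periodic framework with joints at the points $p(v)+L\gamma$. The edge $e=(u,v,\gamma)$ has edge vector $\nu(e)=p(v)+L\gamma-p(u)$, and we put $f_G(p,L)=(\|\nu(e)\|^2)_{e\in E}$.

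A realization $(q,L')$ is \emph{equivalent} to $(p,L)$ if $f_G(q,L')=f_G(p,L)$. It is \emph{congruent} to $(p,L)$ if there are $M\in O(d)$ and $z\in\R^d$ with $L'=ML$ and $q(v)=Mp(v)+z$ for all $v$. The framework $(G,p,L)$ is
\begin{itemize}
\item \emph{globally rigid} if all equivalent realizations are congruent to $(p,L)$;
\item \emph{fixed-lattice globally rigid} if all equivalent realizations with lattice $L$ are congruent to $(p,L)$;
\item \emph{generic} if the entries of $p$ and $L$ are algebraically independent over $\Q$.
\end{itemize}
A generic framework is \emph{infinitesimally rigid} if the derivative of $f_G$ at $(p,L)$ has nullity $\binom{d+1}{2}$.

For $e=(u,v,\gamma)$, let $x_e$ be the column vector $(\mathbf 1_v-\mathbf 1_u,\gamma)\in\Z^V\times\Z^d$, where $\mathbf 1_v$ is the unit vector at $v$. For $\omega\in\R^E$, set
\[
\LZ(G,\omega)=\sum_{e\in E}\omega(e)\,x_ex_e^\top,
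\]
and let $\mathcal L(G,\omega)$ be the $V\times V$ block of this matrix. We call $\omega$ an \emph{equilibrium stress} if the matrix $\sum_e\omega(e)\nu(e)x_e^\top$ vanishes, and a \emph{fixed-lattice equilibrium stress} if its columns indexed by $V$ vanish. We often omit the word ``equilibrium''.

\subsection{Coordinate representations}

To remove translations, fix $v_0\in V$ and put $m=|V|-1+d$. We represent $(p,L)$ by
\[
X=[\,P\ \ L\,]\in\R^{d\times m},
\]
where $P$ has the columns $p(v)-p(v_0)$ for $v\ne v_0$. Every $d\times m$ matrix represents exactly one realization up to translation. If the framework is generic, then the entries of $X$ are algebraically independent, and we call $X$ \emph{generic} too. In that case $L$ is nonsingular and $\rank X=d$.

Let $a_e\in\Z^m$ be $x_e$ with its $v_0$-coordinate deleted, so that $\nu(e)=Xa_e$. Define
\[
f_e(X)=\|Xa_e\|^2,\qquad f=(f_e)_{e\in E},\qquad \Omega(\omega)=\sum_{e\in E}\omega(e)\,a_ea_e^\top .
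\]
The derivative of $f$ is given by $Df_X(U)_e=2(Xa_e)\cdot(Ua_e)$. With the inner product $\langle Y,U\rangle=\Tr(YU^\top)$, every $\eta\in\R^E$ satisfies
\begin{equation}\label{eq:pairing}
\eta\cdot f(X)=\langle X\Omega(\eta),X\rangle,\qquad \eta\cdot Df_X(U)=2\langle X\Omega(\eta),U\rangle .
\end{equation}

The vertex coordinates of $x_e$ sum to zero. Hence $x_e=Ja_e$, where $J$ is the injective linear map that restores the $v_0$-coordinate as minus the sum of the other vertex coordinates. It follows that $\sum_e\omega(e)\nu(e)x_e^\top=X\Omega(\omega)J^\top$ and $\LZ(G,\omega)=J\Omega(\omega)J^\top$. The definitions now read as follows.
\begin{itemize}
\item Global rigidity means that $f^{-1}(f(X))$ is the orbit $O(d)X$.
\item For generic $X$, infinitesimal rigidity means that $\dim\ker Df_X=\binom d2$, or equivalently that $\ker Df_X=\{SX:S^\top=-S\}$.
\item The vector $\omega$ is a stress if and only if $X\Omega(\omega)=0$, or equivalently $\omega\perp\im Df_X$.
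\item We have $\dim\ker\LZ(G,\omega)=1+\dim\ker\Omega(\omega)$. For a stress of a generic $X$, this number is at least $d+1$, with equality exactly when the rows of $X$ span $\ker\Omega(\omega)$.
\end{itemize}

For the fixed lattice, let $W\subseteq\R^{d\times m}$ be the space of matrices whose last $d$ columns vanish, and let $\Lambda(\omega)$ be the principal block of $\Omega(\omega)$ indexed by $V\setminus\{v_0\}$. Then $\omega$ is a fixed-lattice stress if and only if the first $|V|-1$ columns of $X\Omega(\omega)$ vanish, or equivalently $\omega\perp Df_X(W)$. Also, $\dim\ker\mathcal L(G,\omega)=1$ if and only if $\Lambda(\omega)$ is nonsingular. (The empty matrix counts as nonsingular.)

\section{Equilibrium stresses of generic frameworks}\label{sec:stresses}

\subsection{Derivations}

A \emph{derivation} is an additive map $\partial:\R\to\R$ with $\partial(xy)=x\,\partial y+y\,\partial x$. No continuity is required. Derivations vanish on $\Q$ and form a real vector space. We apply them to vectors and matrices entry by entry. By the product rule, every polynomial map $g$ with rational coefficients satisfies $\partial(g(Y))=Dg_Y(\partial Y)$. In particular,
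\begin{equation}\label{eq:transfer}
g(Y)=g(X)\quad\Longrightarrow\quad Dg_Y(\partial Y)=Dg_X(\partial X).
\end{equation}
The following standard lemma provides the derivations we need.

\begin{lemma}\label{lem:der}
If $z_1,\dots,z_r\in\R$ are algebraically independent over $\Q$ and $c_1,\dots,c_r\in\R$, then some derivation satisfies $\partial z_i=c_i$ for all $i$.
\end{lemma}

\begin{proof}
Extend the $z_i$ to a transcendence basis $Z$ of $\R$ over $\Q$. A derivation of a field of characteristic zero extends to every algebraic extension \cite[Chapter VIII, \S5]{Lang}. So the partial derivative with respect to $z_i$ on $\Q(Z)$ extends to a derivation $\partial_i$ of $\R$. Take $\partial=\sum_ic_i\partial_i$.
\end{proof}

\subsection{Generic equilibrium stresses}

Let $X$ be generic, and let $\Q(X)$ be the field generated by its entries. The stresses of $X$ are the solutions of a linear system over $\Q(X)$, so they have a basis $\omega_1,\dots,\omega_s\in\Q(X)^E$. A \emph{generic stress} of $X$ is one of the form
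\[
\omega=t_1\omega_1+\dots+t_s\omega_s,
\]
where $t_1,\dots,t_s\in\R$ are algebraically independent over $\Q(X)$. Such numbers exist because $\Q(X)$ is countable. If $s=0$, the generic stress is $\omega=0$. For the rest of this section we fix a generic stress $\omega$ and write $\Omega=\Omega(\omega)$.

Applying a derivation to $X\Omega=0$ shows that $(U,\eta)=(\partial X,\partial\omega)$ solves the linearized equilibrium equation
\begin{equation}\label{eq:lin}
U\Omega+X\Omega(\eta)=0 .
\end{equation}
The key point is that there are no other solutions.

\begin{lemma}\label{lem:key}
If $U\in\R^{d\times m}$ and $\eta\in\R^E$ satisfy \eqref{eq:lin}, then some derivation satisfies $\partial X=U$ and $\partial\omega=\eta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:der}, there is a derivation $\partial'$ with $\partial'X=U$. Both $(U,\eta)$ and $(U,\partial'\omega)$ solve \eqref{eq:lin}, so $\eta-\partial'\omega$ is a stress of $X$, say $\sum_ic_i\omega_i$. By Lemma~\ref{lem:der} again, there is a derivation $\partial''$ with $\partial''X=0$ and $\partial''t_i=c_i$ for all $i$. It vanishes on $\Q(X)$, so $\partial''\omega=\sum_ic_i\omega_i$. Take $\partial=\partial'+\partial''$.
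\end{proof}

We apply this to the linear space of realizations that are in equilibrium under $\omega$,
\[
A=\{Y\in\R^{d\times m}:Y\Omega=0\}.
\]

\begin{lemma}\label{lem:kernel}
The space $A$ has the following properties.
\begin{enumerate}
\item[(i)] $f(A)\subseteq Df_X(A)$.
\item[(ii)] For each $U\in A$, some derivation satisfies $\partial X=U$ and maps $A$ into $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $Y\in A$ and any derivation $\partial$, the equation $Y\Omega=0$ gives
\begin{equation}\label{eq:Y}
(\partial Y)\Omega+Y\Omega(\partial\omega)=0 .
\end{equation}

(i) Let $\eta\perp Df_X(A)$. It suffices to show that $\eta\perp f(A)$. By \eqref{eq:pairing}, $X\Omega(\eta)\in A^\perp$. The map $U\mapsto U\Omega$ is self-adjoint with kernel $A$, so its image is $A^\perp$. Thus \eqref{eq:lin} holds for some $U$, and Lemma~\ref{lem:key} gives a derivation with $\partial\omega=\eta$. For $Y\in A$, equations \eqref{eq:pairing} and \eqref{eq:Y} now yield
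\[
\eta\cdot f(Y)=\langle Y\Omega(\partial\omega),Y\rangle=-\langle(\partial Y)\Omega,Y\rangle=-\langle\partial Y,Y\Omega\rangle=0 .
\]

(ii) The pair $(U,0)$ solves \eqref{eq:lin}, so some derivation has $\partial X=U$ and $\partial\omega=0$. By \eqref{eq:Y}, it maps $A$ into $A$.
\end{proof}

\section{Sufficient conditions for generic global rigidity}\label{sec:suff}

The minors of the Jacobian $Df_Y$ are polynomials in $Y$ with integer coefficients, so any minor that vanishes at a generic $X$ vanishes everywhere. Hence, for generic $X$ and all $Y$,
\begin{equation}\label{eq:max}
\rank Df_Y\le\rank Df_X,\qquad \dim Df_Y(W)\le\dim Df_X(W).
\end{equation}

\subsection{Flexible-lattice case}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:flex}]
Let $X$ be generic and infinitesimally rigid, and let $\omega$ be a stress such that the rows of $X$ span $\ker\Omega(\omega)$. Suppose that $f(Y)=f(X)$. By Lemma~\ref{lem:der}, every $d\times m$ matrix is of the form $\partial X$. So \eqref{eq:transfer} gives $\im Df_X\subseteq\im Df_Y$, and equality holds by \eqref{eq:max}. Therefore $\omega$ is a stress of $Y$, which implies that $Y=MX$ for some $d\times d$ matrix $M$.

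Put $Q=M^\top M-I_d$. Then $Df_X(QX)=2(f(Y)-f(X))=0$, so $QX=SX$ for some skew-symmetric $S$. Since $\rank X=d$, we have $Q=S$. But $Q$ is symmetric, so $Q=0$ and $M\in O(d)$.
\end{proof}

\subsection{Fixed-lattice case}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:fixed}]
Let $X=[\,P\ \ L\,]$ be generic, and let $\omega$ be a fixed-lattice stress with $\Lambda(\omega)$ nonsingular. Suppose that $Y=[\,P'\ \ L\,]$ satisfies $f(Y)=f(X)$. If $\partial X\in W$, then $\partial L=0$, and so $\partial Y\in W$. Lemma~\ref{lem:der} and \eqref{eq:transfer} therefore give $Df_X(W)\subseteq Df_Y(W)$, with equality by \eqref{eq:max}. Thus $\omega$ is also a fixed-lattice stress of $Y$. Subtracting the two equilibrium conditions gives $(P-P')\Lambda(\omega)=0$, so $Y=X$.
\end{proof}

\section{Necessary conditions for generic global rigidity}\label{sec:nec}

We use three textbook facts. All manifolds are smooth and have no boundary.
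\begin{enumerate}
\item[(M1)] If the derivative of a smooth map $g$ has constant rank near $x$, then near $x$ the fibre $g^{-1}(g(x))$ is a submanifold with tangent space $\ker Dg_x$ at $x$ \cite[Chapter 5]{Lee}. This applies whenever the rank is maximal at $x$.
\item[(M2)] If a compact Lie group $\Gamma$ acts smoothly and freely on a manifold $C$, then $C/\Gamma$ is a manifold of dimension $\dim C-\dim\Gamma$ \cite[Chapter 21]{Lee}.
\item[(M3)] A compact connected one-dimensional manifold is a circle \cite[Appendix]{Mil}.
\end{enumerate}

\subsection{Flexible-lattice case}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:flex}]
Let $X$ be generic and globally rigid. The fibre $f^{-1}(f(X))=O(d)X$ is then a compact manifold of dimension $\binom d2$. By \eqref{eq:max} and (M1), $\dim\ker Df_X=\binom d2$, so $X$ is infinitesimally rigid. (This is the argument of Asimow and Roth \cite{AR}.) Moreover, the vectors $a_e$ span $\R^m$: if some $z\ne0$ were orthogonal to all of them, the fibre would contain the unbounded set $\{X+uz^\top:u\in\R^d\}$.

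Take a generic stress $\omega$, with $\Omega$ and $A$ as in Section~\ref{sec:stresses}, and put $k=\dim\ker\Omega$. We must show that $k=d$, so suppose that $k\ge d+1$. The space $A$ consists of the matrices with all rows in $\ker\Omega$. It has dimension $dk$ and contains $\ker Df_X=\{SX:S^\top=-S\}$. Hence $Df_X(A)\subseteq\R^E$ has dimension
\[
N=dk-\binom d2\ \ge\ 2 .
\]
Choose $N$ edges, labelled $1,\dots,N$, such that projection to these coordinates is an isomorphism from $Df_X(A)$ to $\R^N$. By Lemma~\ref{lem:kernel}(i),
\begin{equation}\label{eq:determine}
\text{on $A$, every $f_e$ is a linear combination of $f_1,\dots,f_N$.}
\end{equation}
Now define
\[
g=(f_1+f_2,\ f_3,\ \dots,\ f_N),\qquad C=\{Y\in A:g(Y)=g(X)\}.
\]
By the choice of edges, $Dg_X(A)=\R^{N-1}$. The group $O(d)$ acts on $C$ by left multiplication.

\medskip\noindent\emph{Step 1: $C$ is a compact manifold of dimension $\binom d2+1$.}
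The functions $f_1,\dots,f_N$ are non-negative and have constant sum on $C$. By \eqref{eq:determine}, every $\|Ya_e\|$ is therefore bounded on $C$. Since the $a_e$ span $\R^m$, the closed set $C$ is compact.

Let $Y\in C$. Given $U\in A$, take $\partial$ as in Lemma~\ref{lem:kernel}(ii). Then $\partial Y\in A$, and $Dg_Y(\partial Y)=Dg_X(U)$ by \eqref{eq:transfer}. Hence $Dg_Y(A)=\R^{N-1}$. By (M1) applied to $g|_A$, the set $C$ is a manifold of dimension
\begin{equation}\label{eq:nullity}
\dim(A\cap\ker Dg_Y)=dk-(N-1)=\binom d2+1 .
\end{equation}

\medskip\noindent\emph{Step 2: $O(d)$ acts freely on $C$.}
It suffices to show that every $Y\in C$ has rank $d$. Let $r=\rank Y$. After applying an element of $O(d)$, we may assume that the last $d-r$ rows of $Y$ vanish. Then $A\cap\ker Dg_Y$ contains every element of $A$ whose first $r$ rows vanish. It also contains $SY$ for every skew-symmetric $S$ supported on the leading $r\times r$ block. These two subspaces meet trivially and have dimensions $(d-r)k$ and $\binom r2$. Since $k\ge d+1$ and $\binom d2-\binom r2\le(d-r)(d-1)$, equation \eqref{eq:nullity} gives
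\[
\binom d2+1\ \ge\ (d-r)k+\binom r2\ \ge\ \binom d2+2(d-r).
\]
Thus $r=d$.

\medskip\noindent\emph{Step 3: a second realization.}
By (M2) and (M3), the component of $C/O(d)$ containing the orbit $[X]$ is a circle, and $f_1$ is a continuous function on it. By the choice of edges, there is $U\in A$ such that the coordinates $1,\dots,N$ of $Df_X(U)$ are $(1,-1,0,\dots,0)$. This $U$ is tangent to $C$ at $X$, and $f_1$ has non-zero derivative along it. So $f_1$ takes values both above and below $f_1(X)$ on the circle.

The circle remains connected when $[X]$ is removed, so it has a point $[Y]\ne[X]$ with $f_1(Y)=f_1(X)$. As $g(Y)=g(X)$, we get $f_i(Y)=f_i(X)$ for $i=1,\dots,N$. By \eqref{eq:determine}, $f(Y)=f(X)$. This contradicts global rigidity, so $k=d$ and $\dim\ker\LZ(G,\omega)=d+1$.
\end{proof}

\begin{remark}
Hendrickson \cite{Hen} obtains a mechanism by deleting an edge. Fixing the sum $f_1+f_2$ instead makes compactness immediate. It also covers $d=1$, where deleting one of the $N$ edges would give a union of lines.
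\end{remark}

\begin{remark}
In matrix form, the proof of Theorem~\ref{thm:flex} uses only that the $a_e$ lie in $\Q^m$ and that $m\ge d$. We may therefore take the $a_e$ to be the rows of the oriented incidence matrix of a finite graph on at least $d+1$ vertices, with one column deleted. This proves the necessity theorem of Gortler, Healy and Thurston \cite{GHT}, and Connelly's theorem \cite{Con} for infinitesimally rigid frameworks.
\end{remark}

\subsection{Fixed-lattice case}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:fixed}]
Let $(G,p,L)$ be generic and fixed-lattice globally rigid. Let $b_1,\dots,b_d$ be the standard basis of $\Z^d$. Form $G^+$ by adding those loops $(v_0,v_0,b_i+b_j)$, $1\le i\le j\le d$, that are not already in $G$. The lengths of these loops determine $L^\top L$. So if $(G^+,q,L')$ is equivalent to $(G^+,p,L)$, then $M=L'L^{-1}$ is orthogonal. The realization $(M^{-1}q,L)$ of $G$ is then equivalent, and hence congruent, to $(p,L)$. This shows that $(G^+,p,L)$ is globally rigid.

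By Theorem~\ref{thm:flex}, $(G^+,p,L)$ has a stress $\omega^+$ such that the rows of $X=[\,P\ \ L\,]$ span the kernel of $\Omega^+=\Omega(\omega^+)$. Loops contribute nothing to the first $|V|-1$ columns of $\Omega^+$. Hence the restriction $\omega$ of $\omega^+$ to $E$ is a fixed-lattice stress of $(G,p,L)$, and $\Lambda(\omega)$ is the leading block of $\Omega^+$.

Suppose that $\Lambda(\omega)z=0$, and let $\hat z$ be the column vector $(z,0)\in\R^m$. Then $\Omega^+\hat z=(0,w)$ for some $w\in\R^d$, and $Lw=X\Omega^+\hat z=0$. So $w=0$, and therefore $\hat z=X^\top c$ for some $c\in\R^d$. The last $d$ coordinates give $L^\top c=0$, so $c=0$ and $z=0$. Thus $\Lambda(\omega)$ is nonsingular.
\end{proof}

\subsection{Global rigidity as a generic property}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Let $X$ and $X'$ be generic, and suppose that $X$ satisfies the stress criterion of Theorem~\ref{thm:flex} or Theorem~\ref{thm:fixed}. The relevant space of stresses has a basis over $\Q(X)$, so its points with entries in $\Q(X)$ are dense in it. The criterion asks for a stress of the largest possible rank, which is an open condition. We may therefore take this stress in $\Q(X)^E$.

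Now apply, entry by entry, the field isomorphism $\Q(X)\to\Q(X')$ that sends $X$ to $X'$. It preserves the equilibrium equations, the ranks of the stress matrices and the rank of the Jacobian of $f$. Hence $X'$ satisfies the same criterion.
\end{proof}

\end{document}
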